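\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathsf T}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Uniform sparse and weighted bounds]{Uniform Sparse and Weighted Bounds for the Bilinear Hilbert Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which of the sparse bounds of Culiuc, Di Plinio and Ou for the bilinear Hilbert transform hold uniformly as the operator degenerates, and which of the associated weighted inequalities do. This settles the problem of uniform sparse domination left open by Uraltsev and Warchalski, and the estimates remain valid for multipliers singular along arbitrary nondecreasing $1$-Lipschitz curves. The proof reduces them to the variation norm Carleson theorem through an embedding into a weighted outer measure space.
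\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's first commutator can be written as an average of the bilinear Hilbert transforms
\[
B_\beta(f_1,f_2)(x)=\mathrm{p.v.}\int_\R f_1(x+\beta t)f_2(x-t)\,\frac{dt}{t},\qquad 0<\beta\le 1 .
\]
Lacey and Thiele \cite{LT1,LT2} proved that each $B_\beta$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ for $1<p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}<\frac32$. They asked whether the constants stay bounded as $\beta\to0$, when $B_\beta(f_1,f_2)$ tends to $\pi f_1Hf_2$ with $H$ the Hilbert transform. After work of Thiele \cite{Th}, Grafakos and Li \cite{GL}, Li \cite{Li}, and Oberlin and Thiele \cite{OT} in the Walsh model, Uraltsev and Warchalski \cite{UW} obtained uniform bounds in this whole range. The recent preprints \cite{N1,N2} contain further uniform estimates, and \cite{N3} treats exponents beyond the Lacey--Thiele range. As far as we know, all these results are for Lebesgue measure.

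The weighted theory has grown separately, with $\beta$ fixed. It is phrased in terms of
\[
\av{f}_{s,I}=\Big(\frac1{|I|}\int_I|f|^s\Big)^{1/s},\qquad
\M_{\vec s}(f_1,\dots,f_n)(x)=\sup_{I\ni x}\prod_{j=1}^n\av{f_j}_{s_j,I},
\]
where $I$ ranges over intervals. Call $\vec s\in(1,\infty)^3$ \emph{admissible} if $\sum_j1/\min(s_j,2)<2$. For such $\vec s$, Culiuc, Di Plinio and Ou \cite{CDPO} proved the sparse bound
\begin{equation}\label{e.sparse}
|\langle B_\beta(f_1,f_2),f_3\rangle|\le C\,\|\M_{\vec s}(f_1,f_2,f_3)\|_1
\end{equation}
with $C$ depending on $\beta$; see \eqref{e.equiv} for the formulation with sparse families. Weighted inequalities were drawn from it in \cite{CDPO,CUM,LMO,Ni}. Uraltsev and Warchalski \cite[Section 1]{UW} expected a uniform sparse domination strong enough to imply their theorem, and left it to later work. We know of no earlier sparse bound, or bound for a class of Muckenhoupt weights, that is uniform in $\beta$.

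The aim of this paper is to find exactly which of these sparse and weighted bounds are uniform. We work in the outer measure framework of Do and Thiele \cite{DT}, which separates an estimate on a single tent from an embedding theorem that counts tents. The idea we take from Do and Lewers \cite{DLe}, who build on Do and Lacey \cite{DLa}, is to count the tents with a weight. Their embedding theorem concerns wave packets of one fixed shape and does not apply directly when $\beta\to0$. We prove instead a weighted embedding for the variation of partial Fourier integrals, a quantity unaffected by the degeneration. Applied with a weight built from the function itself, it gives the local count of tents that sparse domination requires.

\subsection{Multipliers along Curves and Main Results}

By a \emph{curve} we mean a nondecreasing $1$-Lipschitz function $\gamma:\R\to\R$. For Schwartz functions put
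\[
T_\gamma(f_1,f_2)(x)=\frac1{(2\pi)^2}\iint_{\eta<\gamma(\xi)}\widehat f_1(\xi)\widehat f_2(\eta)e^{ix(\xi+\eta)}\,d\xi\, d\eta .
\]
If $\gamma(\xi)=\beta\xi$, then $B_\beta(f_1,f_2)=2\pi i\,T_\gamma(f_1,f_2)-\pi i f_1f_2$. Unweighted bounds for certain curved singularities are in \cite{Mu,GL2,ST}. The proof will show that $T_\gamma$ extends to $L^3\times L^3\to L^{3/2}$, and all theorems below are stated for $f_j\in L^3(\R)$.

\begin{theorem}\label{t.sparse}
Let $\vec s\in(1,\infty)^3$.
\begin{enumerate}
\item[(a)] If $\vec s$ is admissible and $\frac1{s_1}+\frac1{s_3}\le1$, then \eqref{e.sparse} holds with $C$ independent of $\beta\in(0,1]$. It also holds for $T_\gamma$, with $C$ independent of the curve.
\item[(b)] If $\frac1{s_1}+\frac1{s_3}>1$, then any constant in \eqref{e.sparse} satisfies $C\gtrsim\log(1/\beta)$ for small $\beta$.
\item[(c)] If $\frac1{s_2}+\max(\frac1{s_1},\frac1{s_3})>\frac32$, then \eqref{e.sparse} does not hold uniformly for the operators $T_\gamma$.
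\end{enumerate}
\end{theorem}

When $\frac1{s_1}+\frac1{s_3}\le1$, admissibility means $\frac1{s_2}+\max(\frac1{s_1},\frac1{s_3})<\frac32$. So for curves the theorem is complete apart from the case of equality with $\frac32$. For $B_\beta$ it decides every admissible triple; we do not claim that admissibility is necessary for straight lines.

Part (a) implies the theorem of \cite{UW} in its full range. To see this, take $1/s_1$ strictly between $\max(\frac1{p_1},\frac1{p_2}-\frac12)$ and $\min(1,\frac1p,\frac32-\frac1{p_2})$, take $s_3=s_1'$ and $s_2$ slightly below $p_2$, and apply Proposition~\ref{p.weights} below with trivial weights.

We turn to weights. Suppose
\begin{equation}\label{e.exps}
s_1<p_1<\infty,\qquad s_2<p_2<\infty,\qquad \tfrac1p=\tfrac1{p_1}+\tfrac1{p_2},\qquad p<s_3'.
\end{equation}
Put $\frac1{p_3}=1-\frac1p$ and $\frac1{\rho_j}=\frac1{s_j}-\frac1{p_j}>0$ for $j=1,2,3$. The weights for which \eqref{e.sparse} yields a bound at fixed $\beta$ are the pairs of positive functions with
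\begin{equation}\label{e.class}
[w_1,w_2]:=\sup_I\ \av{w_1^{-1}}_{\rho_1,I}\,\av{w_2^{-1}}_{\rho_2,I}\,\av{w_1w_2}_{\rho_3,I}<\infty .
\end{equation}

\begin{theorem}\label{t.weights}
Let $\vec s$ be admissible and assume \eqref{e.exps} and \eqref{e.class}. The inequality
\begin{equation}\label{e.weighted}
\|B_\beta(f_1,f_2)\,w_1w_2\|_p\le C\,\|f_1w_1\|_{p_1}\|f_2w_2\|_{p_2}
\end{equation}
holds with $C$ independent of $\beta\in(0,1]$ if and only if $w_2^{p_2}$ belongs to the Muckenhoupt class $A_{p_2}$. In that case it also holds for $T_\gamma$, with $C$ independent of the curve.
\end{theorem}

For example, let $W\in A_1$. Taking $w_1=w_2=W^{1/2}$, $s_3$ close to $1$, and $s_1=s_2$ slightly below $2$ gives uniform bounds $L^2(W)\times L^2(W)\to L^1(W)$. Both alternatives of the theorem occur. For $p_1=p_2=4$, $\vec s=(\frac43,2,\frac32)$ and $w_1=w_2^{-1}=|x|^a$ with $0\le a<\frac12$, every $B_\beta$ satisfies \eqref{e.weighted}, but the bound is uniform only for $a<\frac14$.

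Both theorems come from one inequality. Let $\Pi_J$ be the Fourier projection to an interval $J$, and let
\[
V^r_Jf(x)=\sup_{\xi_0<\dots<\xi_n\text{ in }J}\Big(\sum_{i=1}^n|\Pi_{[\xi_{i-1},\xi_i]}f(x)|^r\Big)^{1/r}.
\]
Then $V^r=V^r_\R$ is the variation norm Carleson operator of \cite{OSTTW}.

\begin{theorem}\label{t.main}
Let $2<r_1,r_2,r_3<\infty$ with $\sum_j1/r_j>1$, and let $r_j'<t_j<\infty$ for $j=1,3$. Then, with a constant independent of the curve,
\[
|\langle T_\gamma(f_1,f_2),f_3\rangle|\lesssim\big\|\M_{(t_1,1,t_3)}(f_1,V^{r_2}f_2,f_3)\big\|_1 .
\]
\end{theorem}

Several other devices in the proof have known sources. The selection of tents follows the mass lemma of \cite{LT3}. The stopping time follows \cite{CDPO,DPDU}, and the localization by a polynomial factor is the mollification of wave packets used in \cite{DLe}. Summation by parts in the scale is the usual treatment of a degenerate tree \cite{Th,GL,MTT}. What we add is that the variation of partial Fourier integrals can serve as the only size, for all three functions.

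\subsection{Structure of Paper}
Section~\ref{s.outer} proves the weighted embedding and records the results we quote. Section~\ref{s.L2} contains two local $L^2$ estimates. Theorem~\ref{t.main} is proved in Section~\ref{s.main}, and Theorems~\ref{t.sparse} and~\ref{t.weights} are deduced in Section~\ref{s.cons}.

\subsection{Notation}
We use $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and $\psi(D)$ is the Fourier multiplier with symbol $\psi$. The \emph{spectrum} of $f$ is the support of $\widehat f$. For an interval $I$ with center $c_I$, the interval $aI$ is its concentric dilate, and
\[
\chi_I(x)=\big(1+(x-c_I)^2/|I|^2\big)^{-1}.
\]
We write $\av f_I=\av f_{1,I}$ and $M_sf=\M_{(s)}(f)$. Implicit constants in Sections~\ref{s.L2} and~\ref{s.main} depend only on the exponents.

A smooth symbol $\psi$ is \emph{adapted at scale $2^k$} if it is supported in an interval of length $O(2^k)$ and $\|\psi^{(l)}\|_\infty\lesssim_l2^{-kl}$ for all $l\ge0$. Its kernel is then $O_N(2^k(1+2^k|x|)^{-N})$ for every $N$. Fix a smooth $\phi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, such that $\sqrt{1-\phi^2}$ is smooth.

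\section{Weighted Outer Measures}\label{s.outer}

\subsection{Tiles, Tents and Controls}
A \emph{tile} is a pair $P=(I,c)$, where $I=I_P$ is a dyadic interval of length $2^{-k}$ and $c\in2^k\Z$. Its \emph{window} is
\[
\Omega_P=[c-200\cdot2^k,\ c+200\cdot2^k].
\]
For an interval $I_0$ and $\xi_0\in\R$, the \emph{tent} with top $I_0$ is
\[
\T(I_0,\xi_0)=\{P:\ I_P\subset I_0,\ \xi_0\in\Omega_P\}.
\]

\begin{definition}
Let $1<r<\infty$. An \emph{$r$-control} is a nonnegative function $v(x,J)$ of a point $x$ and a closed interval $J$, measurable in $x$, such that $\sum_iv(x,J_i)^r\le v(x,J)^r$ whenever the intervals $J_i\subset J$ have disjoint interiors.
\end{definition}

For instance, $V^r_{\gamma(J)}f(x)$ is an $r$-control for every continuous nondecreasing $\gamma$. Given a weight $w>0$ with $w^{1-r'}$ locally integrable, we measure intervals by
\[
\sigma^w(I)=|I|\,\av{w^{1-r'}}_I^{\,1-r}.
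\]
For $w\in A_r$ this is comparable to $\int_Iw$, the pre-measure used in \cite{DLe}. The next proposition is a weak type embedding for $\sigma^w$. It requires no Muckenhoupt condition, which will let us choose $w$ freely.

\begin{proposition}\label{p.embed}
Let $v$ be an $r$-control, $Q$ an interval, $m\ge0$ and $\lambda>0$. Let $\mathbf A$ be a set of tiles with finitely many scales such that $I_P\subset Q$ and $\av{v(\cdot,\Omega_P)}_{2^mI_P}>\lambda$ for all $P\in\mathbf A$. Then there is $\mathbf A^*\subset\mathbf A$ such that the tents $\T(3\cdot2^mI_P,\xi)$, with $P\in\mathbf A^*$ and $\xi\in\partial\Omega_P$, cover $\mathbf A$, and
\[
\sum_{P\in\mathbf A^*}\sigma^w(2^mI_P)\le\lambda^{-r}\int_{2^mQ}v(x,\R)^r\,w(x)\,dx .
\]
\end{proposition}

\begin{proof}
Starting with the longest $I_P$ and proceeding scale by scale, choose a maximal family $\mathbf A^*$ whose rectangles $2^mI_P\times\Omega_P$ are disjoint. The rectangle of any $P\in\mathbf A$ meets that of some $P^*\in\mathbf A^*$ with $|I_{P^*}|\ge|I_P|$. Hence $I_P\subset3\cdot2^mI_{P^*}$. Moreover $\Omega_P$ meets $\Omega_{P^*}$ and is at least as long, so it contains an endpoint of $\Omega_{P^*}$. This proves the covering statement.

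By H\"older's inequality,
\[
\lambda^r\sigma^w(2^mI_P)\le\int_{2^mI_P}v(x,\Omega_P)^r\,w(x)\,dx .
\]
For fixed $x$, the windows of the tiles $P\in\mathbf A^*$ with $x\in2^mI_P$ are disjoint. Sum over $\mathbf A^*$, using the definition of a control and $2^mI_P\subset2^mQ$.
\end{proof}

\subsection{Properties of Variation and Maximal Operators}
A family $\mathcal S$ of intervals is \emph{sparse} if there are disjoint sets $E_I\subset I$, $I\in\mathcal S$, with $|E_I|\ge|I|/2$. For $1\le s_j<\infty$ one has, see \cite[Section 2]{Ni},
\begin{equation}\label{e.equiv}
\|\M_{\vec s}(f_1,\dots,f_n)\|_1\sim\sup_{\mathcal S\text{ finite, sparse}}\ \sum_{I\in\mathcal S}|I|\prod_j\av{f_j}_{s_j,I}.
\end{equation}

\begin{proposition}\label{p.var}
Let $2<r<\infty$ and $r'<t<\infty$.
\begin{enumerate}
\item[(i)] \cite{OSTTW} $V^r$ is bounded on $L^t(\R)$.
\item[(ii)] \cite[Theorem 2]{DPDU} $V^r$ is bounded on $L^t(W)$ for every $W\in A_{t/r'}$.
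\item[(iii)] \cite[Theorem 1]{DPDU} $|\langle V^rf,g\rangle|\lesssim\|\M_{(t,1)}(f,g)\|_1$ for $f,g\in C_c^\infty$.
\end{enumerate}
\end{proposition}

If $t<2$, then (iii) extends by continuity to $f\in L^3$ and $g\in L^{3/2}$.

\begin{proposition}[{\cite[Section 2]{Ni}; see also \cite{LMO}}]\label{p.weights}
Let $\vec s\in(1,\infty)^3$. Let $G,F_1,F_2\ge0$ be measurable and suppose that $\int Gh\le\|\M_{\vec s}(F_1,F_2,h)\|_1$ for all bounded, compactly supported $h\ge0$. Then, under \eqref{e.exps} and \eqref{e.class},
\[
\|Gw_1w_2\|_p\le C\,\|F_1w_1\|_{p_1}\|F_2w_2\|_{p_2},
\]
where $C$ depends only on the exponents and on $[w_1,w_2]$.
\end{proposition}

For $p>1$ this is the weighted bound for $\M_{\vec s}$ combined with duality. The remaining exponents follow from the extrapolation theorem of \cite{LMO,Ni}, which is stated for tuples of functions.

\section{Local $L^2$ estimates over stopping regions}\label{s.L2}

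In this section $I_0$ is an interval and $I_0\supset E_{k_0}\supset E_{k_0+1}\supset\dots\supset E_K$ are finite unions of intervals with
\begin{equation}\label{e.bdry}
\sum_{k=k_0}^Kb_k\le8|I_0|,\qquad b_k:=2^{-k}\,\#\partial E_k .
\end{equation}
We write $F\prec_k\mu$ if $|F(y)|\lesssim\mu(1+2^k\dist(y,E_k))^{22}$ for all $y\in\R$. Scales with $E_k=\emptyset$ are ignored.

The first lemma says that a smooth multiplier can be moved across an integral over $E_k$ at the cost of a boundary term.

\begin{lemma}\label{l.comm}
If $\psi$ is real and adapted at scale $2^k$, and $F_i\prec_k\mu_i$ for $i=1,2$, then
\[
\int_{E_k}(\psi(D)F_1)\,\overline{F_2}=\int_{E_k}F_1\,\overline{\psi(D)F_2}+O(\mu_1\mu_2b_k).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the kernel of $\psi(D)$. The difference of the two integrals is
\[
\iint\big(1_{E_k}(x)-1_{E_k}(y)\big)\kappa(x-y)F_1(y)\overline{F_2(x)}\,dx\,dy .
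\]
Where the first factor is nonzero, one of $x,y$ lies in $E_k$, so $|F_1(y)F_2(x)|\lesssim\mu_1\mu_2(1+2^k|x-y|)^{22}$. It remains to use
\[
\int|1_{E_k}(y+z)-1_{E_k}(y)|\,dy\le|z|\,\#\partial E_k,\qquad
\int|z\kappa(z)|(1+2^k|z|)^{22}\,dz\lesssim2^{-k}.\qedhere
\]
\end{proof}

The second lemma is an analogue of the classical fact that a bounded stopped martingale has a square integrable square function.

\begin{lemma}\label{l.square}
Let $f$ be a Schwartz function and $\zeta_0\in\R$. Suppose that $\psi(D)f\prec_k\mu$ for each $k$ and each $\psi$ adapted at scale $2^k$ and supported in $\{|\xi-\zeta_0|\le128\cdot2^k\}$. Let $\psi_k:\R\to[0,1]$ be adapted at scale $2^k$ and supported in $\{2\cdot2^k\le|\xi-\zeta_0|\le32\cdot2^k\}$. Then
\[
\sum_k\int_{E_k}|\psi_k(D)f|^2\lesssim\mu^2|I_0| .
\]
\end{lemma}

\begin{proof}
Put $\phi_l(\xi)=\phi(2^{-l}(\xi-\zeta_0))$ and $e_l=|\phi_l(D)f|^2$. The symbol $\phi_{k+5}\sqrt{1-\phi_k^2}$ equals $1$ on the support of $\psi_k$, and its square is $\phi_{k+5}^2-\phi_k^2$. Therefore $\vartheta_k=\phi_{k+5}\sqrt{1-\phi_k^2}\sqrt{2-\psi_k^2}$ is adapted at scale $2^k$, and
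\begin{equation}\label{e.sos}
\psi_k^2+\vartheta_k^2=2\phi_{k+5}^2-2\phi_k^2 .
\end{equation}
Let $\psi$ be any of $\psi_k,\vartheta_k,\phi_{k+5},\phi_k$. Since $\psi\phi_{k+6}=\psi$, Lemma~\ref{l.comm} gives
\[
\int_{E_k}|\psi(D)f|^2=\int_{E_k}(\psi^2(D)f)\,\overline{\phi_{k+6}(D)f}+O(\mu^2b_k).
\]
The main term is linear in $\psi^2$. Use \eqref{e.sos} and discard the nonnegative contribution of $\vartheta_k$ to obtain
\[
\int_{E_k}|\psi_k(D)f|^2\le2\int_{E_k}(e_{k+5}-e_k)+O(\mu^2b_k).
\]
For $x\in E_{k_0}$, let $k(x)$ be the largest $k$ with $x\in E_k$. Then
\[
\sum_{k=k_0}^{k(x)}(e_{k+5}-e_k)(x)\le\sum_{l=k(x)+1}^{k(x)+5}e_l(x)\lesssim\mu^2 .
\]
Integrate in $x$ and apply \eqref{e.bdry}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

\subsection{Preliminary reductions and observations}

Decreasing $t_1$ and $t_3$, we may assume they are less than $2$. By H\"older's inequality and Proposition~\ref{p.var}(i), the right side of the asserted inequality is then $O(\prod_j\|f_j\|_3)$. It is subadditive in each argument, hence continuous on $L^3\times L^3\times L^3$. It therefore suffices to treat nonzero $f_j$ with $\widehat f_j\in C_c^\infty$. This also provides the extension of $T_\gamma$ to $L^3\times L^3$.

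Write
\[
\gamma_1(\xi)=\xi,\qquad\gamma_2(\xi)=\gamma(\xi),\qquad\gamma_3(\xi)=\xi+\gamma(\xi).
\]
These maps are nondecreasing and $2$-Lipschitz. For $j=1,3$ and $a>0$,
\begin{equation}\label{e.expand}
\gamma_j([c-a,c+a])\supset[\gamma_j(c)-a,\gamma_j(c)+a].
\end{equation}

\subsubsection{Reduction to tiles}
Fix a smooth $\varphi\ge0$ supported in $[-1,1]$ with $\sum_{n\in\Z}\varphi(\xi-n)=1$. Put
\[
\varphi_{k,c}(\xi)=\varphi(2^{-k}(\xi-c)),\qquad Y_\xi=\Pi_{(-\infty,\gamma(\xi)]}f_2,\qquad
S_k=\sum_{c\in2^k\Z}(\varphi_{k,c}(D)f_1)\,Y_c .
\]
The bilinear symbol of $S_k$ is bounded by $1$. It converges almost everywhere to $1_{\eta<\gamma(\xi)}$ as $k\to-\infty$, and to $1_{\eta<\gamma(0)}$ as $k\to\infty$. Hence
\[
\langle T_\gamma(f_1,f_2),f_3\rangle=\langle f_1Y_0,f_3\rangle+\lim_{K\to\infty}\sum_{|k|\le K}\langle S_{k-1}-S_k,f_3\rangle .
\]
Since $|Y_0|\le V^{r_2}f_2$, the first term obeys the desired bound by Lebesgue differentiation. We fix $K$ and estimate the sum independently of it.

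We have $S_{k-1}-S_k=\sum_{c\in2^k\Z}u_{k,c}$, where
\[
u_{k,c}=\sum_{c'\in2^{k-1}\Z}\big((\varphi_{k,c}\varphi_{k-1,c'})(D)f_1\big)\,(Y_{c'}-Y_c).
\]
Only terms with $|c'-c|\le2^k$ occur, so the spectrum of $u_{k,c}$ lies within $2^{k+1}$ of $\gamma_3(c)$. For a tile $P=(I,c)$ with $|I|=2^{-k}$, define
\[
h_{k,c}=\phi\big(2^{-k-1}(D-\gamma_3(c))\big)f_3,\qquad\Lambda_P=\int_Iu_{k,c}\,\overline{h_{k,c}} .
\]
Then $\langle u_{k,c},f_3\rangle=\langle u_{k,c},h_{k,c}\rangle$. The sum to be estimated is thus $\sum\Lambda_P$, taken over all tiles with $2^{-K}\le|I_P|\le2^K$. It converges absolutely, because only finitely many $u_{k,c}$ with $|k|\le K$ are nonzero.

\subsubsection{Localized controls}
Fix a dyadic interval $Q$. Define $r_j$-controls by
\[
v_2(\cdot,J)=V^{r_2}_{\gamma_2(J)}f_2,\qquad
v_j(\cdot,J)=\chi_Q^{-3}\,V^{r_j}_{\gamma_j(J)}(\chi_Q^3f_j)\quad(j=1,3).
\]
Put $V_j=v_j(\cdot,\R)$. The \emph{sizes} of a tile $P$ with $I_P\subset Q$ are
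\[
d_j(P)=\sup_{m\ge0}2^{-10m}\av{v_j(\cdot,\Omega_P)}_{2^mI_P},\qquad j=1,2,3 .
\]

\begin{lemma}\label{l.control}
Let $2^{-k}\le|Q|$ and let $J$ be a compact interval.
\begin{enumerate}
\item[(i)] If $j\in\{1,3\}$ and $\psi$ is adapted at scale $2^k$ and supported in $\gamma_j(J)$, then $|\psi(D)f_j|\lesssim v_j(\cdot,J)$. If $\xi,\xi'\in J$, then $|Y_\xi-Y_{\xi'}|\le v_2(\cdot,J)$.
\item[(ii)] If $I_P\subset Q$ and $|I_P|=2^{-k}$, then for $j=1,2,3$ and all $y\in\R$,
\[
v_j(y,\Omega_P)\lesssim d_j(P)\big(1+2^k\dist(y,I_P)\big)^{11}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The second claim is immediate. For the first, let $g=\chi_Q^3f_j$ and $q=\chi_Q^{-3}$. Then $q$ is a polynomial of degree $6$ with $|q^{(l)}|\lesssim|Q|^{-l}q$, and
\[
\psi(D)f_j=\sum_{l=0}^6\frac{(-i)^l}{l!}\,q^{(l)}\,\psi^{(l)}(D)g .
\]
If $\gamma_j(J)=[a,b]$, then $\psi^{(l)}(D)g=\int_a^b\psi^{(l+1)}(\xi)\,\Pi_{[\xi,b]}g\,d\xi$. Since $\|\psi^{(l+1)}\|_1\lesssim2^{-kl}\le|Q|^l$, the claim follows.

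(ii) The interval $\gamma_j(\Omega_P)$ has length $O(2^k)$. All projections to its subintervals are therefore reproduced by a single multiplier adapted at scale $2^k$. Minkowski's inequality, together with $\chi_Q(y)^{-1}\lesssim\chi_Q(z)^{-1}(1+2^k|y-z|)^2$, gives
\[
v_j(y,\Omega_P)\lesssim\int v_j(z,\Omega_P)\,2^k(1+2^k|y-z|)^{-13}\,dz .
\]
Let $\varrho=1+2^k\dist(y,I_P)$ and $l\ge0$. The set $\{z:|z-y|\le2^{l-k}\}$ lies in some $2^mI_P$ with $2^m\lesssim2^l\varrho$. The integral of $v_j(\cdot,\Omega_P)$ over it is thus $O(2^{-k}(2^l\varrho)^{11}d_j(P))$. Sum over $l$.
\end{proof}

By Lemma~\ref{l.control}(i) and \eqref{e.expand}, for $P=(I,c)$ with $I\subset Q$ and $|I|=2^{-k}$,
\begin{equation}\label{e.tile}
|u_{k,c}\,h_{k,c}|\lesssim\prod_{j=1}^3v_j(\cdot,J_P),\qquad J_P:=[c-4\cdot2^k,\ c+4\cdot2^k].
\end{equation}
Lemma~\ref{l.control}(ii) then gives
\begin{equation}\label{e.onetile}
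|\Lambda_P|\lesssim d_1(P)d_2(P)d_3(P)\,|I_P| .
\end{equation}

\subsection{Structure of Proof}

For a dyadic interval $Q$ of length at least $2^{-K}$, set
\[
a_j(Q)=\frac1{|Q|}\int V_j\chi_Q^4,\qquad
U(Q)=\bigcup_{j=1}^3\big\{M_1(V_j\chi_Q^4)>C_0\,a_j(Q)\big\}.
\]
By the weak $(1,1)$ inequality we can fix an absolute $C_0$ such that $|U(Q)|\le|Q|/2$. Let $\mathcal I(Q)$ consist of the dyadic $I\subset Q$ with $|I|\ge2^{-K}$ and $I\not\subset U(Q)$, and let $\mathbf P(Q)=\{P:I_P\in\mathcal I(Q)\}$. The family $\mathcal I(Q)$ contains $Q$ and is closed under taking dyadic ancestors within $Q$. Since $\chi_Q^{-4}\lesssim2^{8m}$ on $2^mQ$,
\begin{equation}\label{e.good}
\av{V_j}_{2^mI}\lesssim2^{8m}a_j(Q),\qquad I\in\mathcal I(Q),\ m\ge0 .
\end{equation}

We will prove the local estimate
\begin{equation}\label{e.local}
\Big|\sum_{P\in\mathbf P(Q)}\Lambda_P\Big|\lesssim|Q|\,a_1(Q)a_2(Q)a_3(Q).
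\end{equation}

Let us first see that it implies the theorem. Start with all dyadic intervals of length $2^K$. To each chosen $Q$, add the maximal dyadic intervals of length at least $2^{-K}$ contained in $Q\cap U(Q)$, and iterate. The resulting family $\mathcal S$ is sparse, and the sets $\mathbf P(Q)$, $Q\in\mathcal S$, partition our tiles.

For $j=1,3$, H\"older's inequality and Proposition~\ref{p.var}(i) give
\[
a_j(Q)=\frac1{|Q|}\int V^{r_j}(\chi_Q^3f_j)\,\chi_Q\lesssim|Q|^{-1/t_j}\|\chi_Q^3f_j\|_{t_j}\lesssim\sum_{m\ge0}2^{-5m}\av{f_j}_{t_j,2^mQ}.
\]
Also $a_2(Q)\lesssim\sum_m2^{-5m}\av{V^{r_2}f_2}_{2^mQ}$. Multiply the three series. In the term with indices $m_1,m_2,m_3$, enlarge all three intervals to $2^mQ$ with $m=\max_jm_j$, at a cost of at most $2^{3m}$. This yields
\[
a_1(Q)a_2(Q)a_3(Q)\lesssim\inf_Q\M_{(t_1,1,t_3)}(f_1,V^{r_2}f_2,f_3).
\]
Summing \eqref{e.local} over the sparse family $\mathcal S$ proves Theorem~\ref{t.main}.

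From now on $Q$ is fixed, and we normalize $a_j(Q)=1$. Estimate \eqref{e.local} rests on two lemmas.

\begin{lemma}\label{l.count}
For $\lambda>0$ and $j=1,2,3$, the set $\{P\in\mathbf P(Q):d_j(P)>\lambda\}$ is covered by finitely many tents whose tops belong to $\mathcal I(Q)$ and have total length $O(\lambda^{-r_j}|Q|)$.
\end{lemma}

\begin{lemma}\label{l.tent}
Let $I_0\in\mathcal I(Q)$ and $\xi_0\in\R$, and let $\mathbf R$ be any union of tents. Suppose that $d_j(P)\le\lambda_j$ for $j=1,2,3$ and all $P$ in
\[
\mathbf T=\big(\mathbf P(Q)\cap\T(I_0,\xi_0)\big)\setminus\mathbf R .
\]
Then $\big|\sum_{P\in\mathbf T}\Lambda_P\big|\lesssim\lambda_1\lambda_2\lambda_3|I_0|$.
\end{lemma}

To deduce \eqref{e.local}, note that by \eqref{e.good} there is a constant $C_1$ with $d_j\le C_1$ on $\mathbf P(Q)$. For $n\ge1$, Lemma~\ref{l.count} gives a finite family $\mathcal T_n$ of tents, with tops of total length $O(2^n|Q|)$, covering all tiles that have $d_j>C_12^{-n/r_j}$ for some $j$. List the tents of $\mathcal T_1$, then those of $\mathcal T_2$, and so on. Assign each tile to the first tent that contains it.

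An unassigned tile has all sizes zero, so it contributes nothing by \eqref{e.onetile}. The tiles assigned to a tent of $\mathcal T_n$ form a set as in Lemma~\ref{l.tent}, with $\lambda_j=C_12^{-(n-1)/r_j}$. Hence
\[
\Big|\sum_{P\in\mathbf P(Q)}\Lambda_P\Big|\lesssim|Q|\sum_{n\ge1}2^{n(1-1/r_1-1/r_2-1/r_3)}\lesssim|Q| .
\]

\subsection{The outer measure estimate (Lemma~\ref{l.count})}

Write $r=r_j$ and choose the weight
\[
w=(1+V_j)^{1-r},\qquad\text{so that}\qquad w^{1-r'}=1+V_j,\quad V_j^rw\le V_j .
\]
By \eqref{e.good}, for $I\in\mathcal I(Q)$,
\[
\sigma^w(2^mI)\gtrsim2^{-8m(r-1)}|2^mI|,\qquad\int_{2^mQ}V_j^rw\lesssim2^{9m}|Q| .
\]
If $d_j(P)>\lambda$, then $\av{v_j(\cdot,\Omega_P)}_{2^mI_P}>2^{10m}\lambda$ for some $m\ge0$. For each $m$, Proposition~\ref{p.embed} covers these tiles by tents whose tops have total length
\[
\lesssim2^{8m(r-1)}\,(2^{10m}\lambda)^{-r}\,2^{9m}|Q|=2^{m(1-2r)}\lambda^{-r}|Q| .
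\]
This is summable in $m$.

Finally, replace each tent $\T(I',\xi)$ by the tents $\T(I_0,\xi)$, where $I_0$ runs over the maximal members of $\mathcal I(Q)$ contained in $I'$. They cover the same tiles of $\mathbf P(Q)$, and the total length does not increase. There are finitely many of them, since each top has length at least $2^{-K}$. \qed

\subsection{The single tent estimate (Lemma~\ref{l.tent})}

Put $\lambda=\lambda_1\lambda_2\lambda_3$, $|I_0|=2^{-k_0}$ and $\zeta_0=\gamma_3(\xi_0)$, and let
\[
\mathcal C_k=\{c\in2^k\Z:\ |c-\xi_0|\le10\cdot2^k\}.
\]
A tile $(I,c)\in\T(I_0,\xi_0)$ with $|I|=2^{-k}$ is called \emph{core} if $c\in\mathcal C_k$, and \emph{lacunary} otherwise.

\subsubsection{Treatment of the lacunary tiles}
We treat the tiles with $c>\xi_0$; those with $c<\xi_0$ are symmetric. For such a tile, $J_P\subset\xi_0+[6\cdot2^k,204\cdot2^k]$. Fix $x$, and consider the tiles of this kind in $\mathbf T$ with $x\in I_P$. There are $O(1)$ of them at each scale, so their intervals $J_P$ split into $O(1)$ disjoint families.

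Let $P_x$ be one of these tiles with the largest $k$. Its window contains $\xi_0+[0,210\cdot2^k]$, and hence all the intervals $J_P$. We use H\"older's inequality with $\sum_j1/r_j\ge1$, the definition of a control, and Lemma~\ref{l.control}(ii):
\[
\sum_P\prod_jv_j(x,J_P)\le\prod_j\Big(\sum_Pv_j(x,J_P)^{r_j}\Big)^{1/r_j}\lesssim\prod_jv_j(x,\Omega_{P_x})\lesssim\lambda .
\]
By \eqref{e.tile}, the lacunary tiles contribute $O(\lambda|I_0|)$.

\subsubsection{The stopping region of the core}
Let $\mathcal J$ be the set of dyadic $I\subset I_0$ such that all core tiles over $I$ belong to $\mathbf T$. We claim:
\begin{equation}\label{e.claim}
\text{if a core tile }(I,c)\text{ lies in }\mathbf T\text{ and }I\subsetneq I'\subset I_0\text{ with $I'$ dyadic, then }I'\in\mathcal J .
\end{equation}
Indeed $I'\in\mathcal I(Q)$. Suppose that a core tile $(I',c')$ lay in a tent $\T(I_1,\xi_1)\subset\mathbf R$. Then $I\subset I_1$ and, with $|I|=2^{-k}$,
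\[
|c-\xi_1|\le|c-\xi_0|+|\xi_0-c'|+|c'-\xi_1|\le10\cdot2^k+210\cdot2^{k-1}\le200\cdot2^k .
\]
This would put $(I,c)$ in $\mathbf R$, a contradiction.

By \eqref{e.claim}, the intervals outside $\mathcal J$ that carry core tiles of $\mathbf T$ are pairwise disjoint. Each carries at most $21$ of them, so by \eqref{e.onetile} these tiles contribute $O(\lambda|I_0|)$.

For $k_0\le k\le K$, let $E_k$ be the union of the intervals of $\mathcal J$ of length $2^{-k}$. By \eqref{e.claim}, $\mathcal J$ is closed under ancestors within $I_0$, so the sets $E_k$ decrease. Let $L$ run over the maximal dyadic subintervals of $I_0$ that are not in $\mathcal J$. These are disjoint, and $I_0\setminus E_k$ is the union of those with $|L|\ge2^{-k}$. Therefore
\[
\sum_k2^{-k}\,\#\partial E_k\le\sum_{k\ge k_0}2^{1-k}\big(1+\#\{L:|L|\ge2^{-k}\}\big)\le4|I_0|+4\sum_L|L|\le8|I_0|,
\]
and Section~\ref{s.L2} applies.

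Let $W_k=[\xi_0-199\cdot2^k,\ \xi_0+199\cdot2^k]$. Over each $I\in\mathcal J$ of length $2^{-k}$ there is a core tile whose window contains $W_k$. By Lemma~\ref{l.control}(ii),
\begin{equation}\label{e.window}
v_j(y,W_k)\lesssim\lambda_j\big(1+2^k\dist(y,E_k)\big)^{11}.
\end{equation}
In view of Lemma~\ref{l.control}(i) and \eqref{e.expand}, the hypothesis of Lemma~\ref{l.square} holds for $f_1$ with center $\xi_0$ and $\mu=\lambda_1$, and for $f_3$ with center $\zeta_0$ and $\mu=\lambda_3$. It remains to estimate
\[
\Sigma=\sum_{k=k_0}^K\ \sum_{c\in\mathcal C_k}\int_{E_k}u_{k,c}\,\overline{h_{k,c}} .
\]

\subsubsection{Summation by parts}
The symbol $\Phi_k=\sum_{c\in\mathcal C_k}\varphi_{k,c}$ equals $1$ for $|\xi-\xi_0|\le9\cdot2^k$ and vanishes for $|\xi-\xi_0|\ge11\cdot2^k$. Define
\begin{align*}
G_k&=\sum_{c\in\mathcal C_k}(\varphi_{k,c}(D)f_1)\,(Y_c-Y_{\xi_0}),\\
L_k&=\sum_{c'\in2^{k-1}\Z\setminus\mathcal C_{k-1}}\big((\Phi_k\varphi_{k-1,c'})(D)f_1\big)\,(Y_{c'}-Y_{\xi_0}).
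\end{align*}
In the definition of $u_{k,c}$, write $Y_{c'}-Y_c=(Y_{c'}-Y_{\xi_0})-(Y_c-Y_{\xi_0})$. Since $\Phi_k\varphi_{k-1,c'}=\varphi_{k-1,c'}$ for $c'\in\mathcal C_{k-1}$, we obtain
\begin{equation}\label{e.tele}
\sum_{c\in\mathcal C_k}u_{k,c}=G_{k-1}-G_k+L_k .
\end{equation}

The spectrum of $G_k$ lies within $21\cdot2^k$ of $\zeta_0$. The sum $L_k$ has $O(1)$ nonzero terms, all with $5\cdot2^k<|c'-\xi_0|\le12\cdot2^k$. In each of them, the symbol $\Phi_k\varphi_{k-1,c'}$ is supported in $\{4\cdot2^k\le|\xi-\xi_0|\le11\cdot2^k\}$, on the same side of $\xi_0$ as $c'$. The spectrum of $Y_{c'}-Y_{\xi_0}$ lies between $\gamma(\xi_0)$ and $\gamma(c')$. As $\gamma$ is nondecreasing, the two frequency displacements have the same sign. Thus $L_k$ has spectrum in
\[
\{4\cdot2^k\le|\zeta-\zeta_0|\le23\cdot2^k\}.
\]
Fix a smooth $\theta:\R\to[0,1]$, equal to $1$ on $\{4\le|\zeta|\le23\}$ and supported in $\{2\le|\zeta|\le32\}$. Put
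\[
H_k=\phi\big(2^{-k-5}(D-\zeta_0)\big)f_3,\qquad Z_k=\theta\big(2^{-k}(D-\zeta_0)\big)f_3 .
\]
By \eqref{e.window} and Lemma~\ref{l.control}(i), each of $G_{k-1}$, $G_k$, $L_k$ and $u_{k,c}$ with $c\in\mathcal C_k$ is $\prec_k\lambda_1\lambda_2$. Likewise $H_{k-1},H_k\prec_k\lambda_3$.

Suppose $F\prec_k\lambda_1\lambda_2$. Let $\psi$ be real, adapted at scale $2^k$, supported within $32\cdot2^k$ of $\zeta_0$, and equal to $1$ on the spectrum of $F$. Then $\psi(D)f_3=\psi(D)H_k$ and $\psi(D)F=F$, so Lemma~\ref{l.comm} gives
\[
\int_{E_k}F\,\overline{\psi(D)f_3}=\int_{E_k}F\,\overline{H_k}+O(\lambda b_k).
\]
This applies when $(F,\psi(D)f_3)$ is $(u_{k,c},h_{k,c})$ with $c\in\mathcal C_k$, or $(G_{k-1},H_{k-1})$, or $(L_k,Z_k)$. Combining these three cases with \eqref{e.tele} and \eqref{e.bdry},
\[
\Sigma=\sum_k\int_{E_k}\big(G_{k-1}\overline{H_{k-1}}-G_k\overline{H_k}\big)+\sum_k\int_{E_k}L_k\overline{Z_k}+O(\lambda|I_0|).
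\]

In the first sum, fix $x\in E_{k_0}$ and let $k(x)$ be the largest $k$ with $x\in E_k$. The integrands telescope to $(G_{k_0-1}\overline{H_{k_0-1}}-G_{k(x)}\overline{H_{k(x)}})(x)$, which is $O(\lambda)$.

In the second sum, $|Y_{c'}-Y_{\xi_0}|\lesssim\lambda_2$ on $E_k$ for the $O(1)$ relevant $c'$. By Cauchy--Schwarz and Lemma~\ref{l.square}, this sum is at most a constant times
\[
\lambda_2\Big(\sum_k\sum_{c'}\int_{E_k}|(\Phi_k\varphi_{k-1,c'})(D)f_1|^2\Big)^{1/2}\Big(\sum_k\int_{E_k}|Z_k|^2\Big)^{1/2}\lesssim\lambda|I_0| .
\]
This proves Lemma~\ref{l.tent}, and with it Theorem~\ref{t.main}. \qed

\section{Proof of Theorems~\ref{t.sparse} and~\ref{t.weights}}\label{s.cons}

If $\vec s$ is admissible, then $\sum_j(1-1/\min(s_j,2))>1$. So we can fix exponents with
\[
2<r_j<\infty,\qquad\sum_j\frac1{r_j}>1,\qquad r_j'<t_j<\min(s_j,2),\qquad j=1,2,3 .
\]
The product $f_1f_2$ satisfies \eqref{e.sparse} by Lebesgue differentiation and \eqref{e.weighted} by H\"older's inequality. The positive statements therefore need only be proved for $T_\gamma$.

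\subsection{The sparse bound, Theorem~\ref{t.sparse}(a)}
By Theorem~\ref{t.main} and \eqref{e.equiv}, it suffices to bound $\langle V^{r_2}f_2,g\rangle$, where
\[
g=\sum_{I\in\mathcal S}\av{f_1}_{t_1,I}\av{f_3}_{t_3,I}\,1_I
\]
and $\mathcal S$ is finite and sparse. By Proposition~\ref{p.var}(iii) and \eqref{e.equiv} again, it suffices to bound
\begin{equation}\label{e.double}
\sum_{I\in\mathcal S}\sum_{J\in\mathcal S'}|I\cap J|\,\av{f_1}_{t_1,I}\av{f_2}_{t_2,J}\av{f_3}_{t_3,I}
\end{equation}
for a second finite sparse family $\mathcal S'$.

If $I$ meets $J$ and $|I|\le|J|$, then $I\subset3J$. Sparseness, H\"older's inequality with $\frac1{s_1}+\frac1{s_3}\le1$, and the maximal theorem give
\[
\sum_{I\in\mathcal S,\,I\subset3J}|I|\av{f_1}_{t_1,I}\av{f_3}_{t_3,I}\lesssim\int_{3J}M_{t_1}(f_11_{3J})\,M_{t_3}(f_31_{3J})\lesssim|J|\av{f_1}_{s_1,3J}\av{f_3}_{s_3,3J}.
\]
If $I$ meets $J$ and $|J|<|I|$, then $J\subset3I$, and in the same way
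\[
\sum_{J\in\mathcal S',\,J\subset3I}|J|\av{f_2}_{t_2,J}\lesssim|I|\av{f_2}_{s_2,3I}.
\]
Thus \eqref{e.double} is at most a constant times
\[
\Big(\sum_{I\in\mathcal S}+\sum_{I\in\mathcal S'}\Big)|I|\prod_j\av{f_j}_{s_j,3I}\lesssim\|\M_{\vec s}(f_1,f_2,f_3)\|_1 . \qed
\]

\subsection{Sharpness, Theorem~\ref{t.sparse}(b) and (c)}
For (b), let $R=1/(2\beta)$ be large. Choose smooth functions with
\[
1_{[0,1]}\le f_1=f_3\le1_{[-1/2,3/2]},\qquad1_{[3,R]}\le f_2\le1_{[2,R+1]}.
\]
Then $\M_{\vec s}(f_1,f_2,f_3)(x)\lesssim(1+|x|)^{-1/s_1-1/s_3}$, which has integral $O(1)$. In the double integral defining $\langle B_\beta(f_1,f_2),f_3\rangle$, only $t\le-\frac12$ occurs, so the integrand has constant sign. If $x\in[\frac12,1]$ and $x-t\in[3,R]$, then $x+\beta t\in[0,1]$. Hence $|\langle B_\beta(f_1,f_2),f_3\rangle|\ge\frac12\log(R/3)$, which proves (b).

For (c) we use a standard random sign argument. Suppose that the bound holds uniformly over curves and that $\frac1{s_1}+\frac1{s_2}>\frac32$. By Proposition~\ref{p.weights}, the operators $T_\gamma$ are uniformly bounded $L^{p_1}\times L^{p_2}\to L^p$ for some $1<p_1,p_2<\infty$ with $\frac1p>\frac32$. For $\epsilon\in\{0,1\}^N$, consider the curve
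\[
\gamma^\epsilon(\xi)=\frac\xi2+\sum_{n=1}^N\epsilon_n\max\Big(0,\frac18-\frac{|\xi-n|}2\Big).
\]
Let $g\ne0$ be a Schwartz function with spectrum in $[-10^{-3},10^{-3}]$, and put
\[
F_1=g\sum_{n=1}^Ne^{inx},\qquad F_2=g\sum_{n=1}^Ne^{i(n/2+1/16)x},\qquad F_3=g\sum_{n=1}^Ne^{i(3n/2+1/16)x}.
\]
Then $\|F_j\|_q\lesssim N^{1-1/q}$ for $q>1$. The symbol of $T_{\gamma^\epsilon}-T_{\gamma^0}$ is supported in $\{0\le\eta-\xi/2\le\frac18\}$ and equals $\epsilon_n$ near $(n,\frac n2+\frac1{16})$. Therefore
\[
(T_{\gamma^\epsilon}-T_{\gamma^0})(F_1,F_2)=g^2\sum_n\epsilon_ne^{i(3n/2+1/16)x}.
\]
Subtracting the identities for $\epsilon$ and $1-\epsilon$ produces arbitrary signs. Khintchine's inequality then forces $N^{1/2}\lesssim N^{2-1/p}$, which is false for large $N$.

If instead $\frac1{s_2}+\frac1{s_3}>\frac32$, apply the same argument to the adjoint of $T_{\gamma^\epsilon}-T_{\gamma^0}$ in the first variable. It sends $(F_2,F_3)$ to $|g|^2\sum_n\epsilon_ne^{inx}$. \qed

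\subsection{The weighted inequality, Theorem~\ref{t.weights}}
Assume $w_2^{p_2}\in A_{p_2}$, and let $\frac1\rho=\frac1{\rho_1}+\frac1{\rho_3}$. On every interval, H\"older's and Jensen's inequalities give
\[
\av{w_1^{-1}}_{\rho_1}\av{w_1w_2}_{\rho_3}\ge\av{w_2}_\rho\ge\av{w_2^{-1}}_{p_2'}^{-1}.
\]
So \eqref{e.class} implies $\av{w_2^{-1}}_{\rho_2}\le[w_1,w_2]\,\av{w_2^{-1}}_{p_2'}$. Together with the $A_{p_2}$ condition, this yields
\[
\sup_I\av{w_2}_{p_2,I}\av{w_2^{-1}}_{\rho_2,I}<\infty ,
\]
which says that $w_2^{p_2}\in A_{p_2/s_2}\subset A_{p_2/r_2'}$.

By Theorem~\ref{t.main}, the hypothesis of Proposition~\ref{p.weights} holds for a fixed multiple of $G=|T_\gamma(f_1,f_2)|$, with $F_1=|f_1|$ and $F_2=V^{r_2}f_2$. That proposition and Proposition~\ref{p.var}(ii) give
\[
\|T_\gamma(f_1,f_2)w_1w_2\|_p\lesssim\|f_1w_1\|_{p_1}\|(V^{r_2}f_2)w_2\|_{p_2}\lesssim\|f_1w_1\|_{p_1}\|f_2w_2\|_{p_2},
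\]
with constants independent of $\gamma$.

Conversely, suppose that \eqref{e.weighted} holds uniformly in $\beta$. For Schwartz functions, $B_\beta(f_1,f_2)\to\pi f_1Hf_2$ uniformly as $\beta\to0$, by dominated convergence on the Fourier side. By the uniform $L^3\times L^3\to L^{3/2}$ bound, the convergence holds in $L^{3/2}_{\rm loc}$ for all $f_1,f_2\in L^3$. Fatou's lemma along a subsequence gives
\[
\|f_1(Hf_2)w_1w_2\|_p\lesssim\|f_1w_1\|_{p_1}\|f_2w_2\|_{p_2}.
\]
Take $f_1=w_1^{-1}(|Hf_2|w_2)^{p_2/p_1}1_E$, where $E$ is a bounded set on which $w_1^{-1}$, $w_2$ and $Hf_2$ are bounded. This gives $\|(Hf_2)w_21_E\|_{p_2}\lesssim\|f_2w_2\|_{p_2}$. Letting $E$ increase to a set of full measure, we see that $H$ is bounded on $L^{p_2}(w_2^{p_2})$. By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, $w_2^{p_2}\in A_{p_2}$. \qed

\end{document}
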